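\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\parskip \smallskipamount

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\nxt}{\operatorname{succ}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\PIall}{\mathrm{PI}_{\mathrm{all}}}
\newcommand{\PImax}{\mathrm{PI}_{\mathrm{max}}}
\newcommand{\PIhow}{\mathrm{PI}_{\mathrm{How}}}

\begin{document}

\title{The Exponential Growth Rate of Policy Iteration on Deterministic MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Policy Iteration (PI) algorithms solve a Markov Decision Problem (MDP) by repeatedly switching to improving actions. For every fixed number of actions $k\ge2$, we determine the exact exponential rate at which their worst-case running time grows on $n$-state Deterministic MDPs (DMDPs). The rate is $(k-1+\sqrt{(k-1)^2+4})/2$, which Goenka \emph{et al.} had obtained as an upper bound; the best lower bound was $\sqrt k$. For ``max-gain'' variants with $k\ge3$, we strictly lower the base of the known upper bound, and locate the rate within a factor of $e^{1/(k+1)}$. For Howard's PI, we replace the known upper bound of roughly $(k/e)^n$ by $n2^n$, whatever the number of actions.
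\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Markov Decision Problem (MDP) (Puterman~\cite{Puterman}) models an agent that moves between \textit{states} by taking \textit{actions}, collecting a reward at each move. A \textit{policy} fixes one action for each state. Solving the MDP means finding a policy that maximises the discounted sum of rewards from every starting state.

Policy Iteration (PI) (Howard~\cite{Howard}) does so by local search. It evaluates the current policy, switches some states to actions that look better under this evaluation, and repeats. Each way of choosing the switches gives a different algorithm. Those that switch one state at a time are Simplex algorithms on a linear program associated with the MDP.

In a Deterministic MDP (DMDP), each action leads to a single next state. Even here the choice of switches matters greatly: the Simplex algorithm with Dantzig's rule is strongly polynomial (Post and Ye~\cite{PostYe}), whereas Howard's PI was recently shown to need exponentially many iterations (Zhong and Ye~\cite{ZhongYe}). Goenka \emph{et al.}~\cite{Goenka} asked how slow a PI algorithm can be on a DMDP. By counting cycles in digraphs, they proved that with $n$ states and $k$ actions, no PI algorithm visits more than
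\begin{equation}
\label{eqn:old-all}
5n^3k^2\,\alpha(k)^{n-1}\text{ policies, where }\alpha(k)=\frac{k-1+\sqrt{(k-1)^2+4}}{2}.
\end{equation}
For algorithms that switch only to ``max-gain'' actions, Howard's PI among them, they proved the bound
\begin{equation}
\label{eqn:old-max}
(n+1)n^2k\,(k+1)!^{(n-1)/(k+1)}.
\end{equation}
Their argument uses little about PI other than that values increase, and they suggested that its finer properties might give smaller bounds. In this article, we settle the exponential rate for the whole PI family, and obtain smaller bounds for the max-gain variants and for Howard's PI.

\subsection{Results.} Let $\PIall(n,k)$ be the largest number of policies that a PI algorithm can visit on an $n$-state, $k$-action DMDP. Define $\PImax(n,k)$ and $\PIhow(n,k)$ likewise for max-gain variants and for Howard's PI (with max-gain action selection). Asymptotic notation in our lower bounds refers to $n\to\infty$ with $k$ fixed.

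Our main result (Corollary~\ref{cor:all}) is that for every $k\ge2$,
\begin{equation}
\label{eqn:new-all}
\PIall(n,k)\ge\alpha(k)^{\,n-O(n/\log n)},\quad\text{and hence}\quad\lim_{n\to\infty}\PIall(n,k)^{1/n}=\alpha(k).
\end{equation}
This turns \eqref{eqn:old-all} into an equality of exponential rates, and shows that no argument can lower its base. The best previous lower bound was $\Omega(k^{n/2})$ (Ashutosh \emph{et al.}~\cite{Ashutosh}), whereas $\alpha(k)>k-1$. For two actions, the rate was known to lie between $\sqrt2$ and the golden ratio; it equals the golden ratio. Our construction switches one state at a time, so $\alpha(k)$ is also the growth rate of the longest Simplex path on DMDPs.

In contrast, the base in \eqref{eqn:old-max} is not optimal. We show (Corollary~\ref{cor:max} and Theorem~\ref{thm:max-ub}) that for every $k\ge3$,
\begin{equation}
\label{eqn:new-max}
\bigl(k!^{1/k}\bigr)^{n-O(n/\log n)}\le\PImax(n,k)\le2(n+1)n^2k\,\beta(k)^n,
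\end{equation}
where
\begin{equation}
\label{eqn:beta}
\beta(k)=(k+1)!^{1/(k+1)}\exp\left(-\frac1{620k^3}\right).
\end{equation}
The saving over \eqref{eqn:old-max} is exponential in $n$, although the change in the base is numerically very small. The lower bound rules out a large change, since the two bases in \eqref{eqn:new-max} are within a factor of $e^{1/(k+1)}$. Both are asymptotic to $k/e$ as $k$ grows.

For Howard's PI, a large change is possible. We show (Theorem~\ref{thm:howard}) that for all $n$ and $k$,
\begin{equation}
\label{eqn:new-howard}
\PIhow(n,k)\le n2^n.
\end{equation}
The base in \eqref{eqn:old-max} is $2.213\dots$ for $k=3$ and grows linearly with $k$, so \eqref{eqn:new-howard} is exponentially smaller for every $k\ge3$. It gives nothing new for $k=2$.

The main difficulty lies in \eqref{eqn:new-all}. Digraphs with $\alpha(k)^n$ cycles are known~\cite{Goenka}, but we must lead PI through a comparable number of cycles using only $o(n)$ auxiliary states. We arrange almost all the states in a ring of blocks of logarithmic size, which act as the digits of a counter. A digit cannot simply be reset while it lies on the current cycle, since that would lower the values. We therefore take the blocks off the cycle in turn, and let a shared ``stand-in'' supply the missing length and reward while a block is rewritten. A subset-sum construction allows a stand-in with $O(n/\log n)$ states to imitate every setting of every block.

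Section~\ref{sec:background} contains definitions and related work. Section~\ref{sec:combinatorics} proves two combinatorial results, of which only the statements are needed later. We establish the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}; these two sections can be read independently.

\section{Policy iteration}
\label{sec:background}

We first fix notation, which largely follows Goenka \emph{et al.}~\cite{Goenka}, and then review the relevant bounds.

\subsection{Deterministic Markov Decision Problems.}

\begin{definition}
A DMDP is a tuple $(S,A,\nxt,R,\gamma)$, comprising a set $S$ of $n\ge2$ states, a set $A$ of $k\ge2$ actions, a successor function $\nxt:S\times A\to S$, a reward function $R:S\times A\to\mathbb R$, and a discount factor $\gamma\in[0,1)$. A \textit{policy} is a map $\pi:S\to A$. Its \textit{value}, \textit{action value}, and \textit{gain} functions are determined by
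\[
V^\pi(s)=Q^\pi(s,\pi(s)),\quad Q^\pi(s,a)=R(s,a)+\gamma V^\pi(\nxt(s,a)),\quad\rho^\pi(s,a)=Q^\pi(s,a)-V^\pi(s).
\]
\end{definition}

We regard a DMDP as a directed multigraph on $S$, with the actions as edges. Paths and cycles are directed and do not repeat vertices. A \textit{path-cycle} is a path, possibly with just one vertex, followed by an edge from its last vertex to one of its vertices. The \textit{trajectory} of $s$ under $\pi$ is the walk from $s$ that follows $\pi$. It traces a path-cycle, which determines $V^\pi(s)$. Logarithms are natural unless a base is shown.

\subsection{Policy improvement.}

An action $a$ is \textit{improving} at $s$ if $\rho^\pi(s,a)>0$. A \textit{policy improvement} step switches one or more states to improving actions, and leaves the other states unchanged. We use the following standard fact (Puterman~\cite[see Section 6.4]{Puterman}).

\begin{theorem}
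\label{thm:improvement}
A policy with no improving action is optimal. If $\pi'$ is obtained from $\pi$ by policy improvement, then $V^{\pi'}(s)\ge V^\pi(s)$ for all $s\in S$, with strict inequality at the switched states.
\end{theorem}

A \textit{run} is a sequence of policies, each obtained from its predecessor by policy improvement.

\subsection{Switching rules.}

A run is \textit{max-gain} if every switched state receives an action whose gain is largest among the actions at that state. The choice of states to switch is unrestricted. A run of \textit{Howard's PI} is a max-gain run in which every state that has an improving action is switched at every step. Ties may be broken arbitrarily.

A run never repeats a policy, so it is followed by some switching rule, which may be tailored to the DMDP. Thus $\PIall(n,k)$, $\PImax(n,k)$, and $\PIhow(n,k)$ are the largest numbers of policies in runs of the three kinds, over all $n$-state, $k$-action DMDPs. For $k=2$, every run is max-gain.

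\subsection{Known results on complexity.}

On general MDPs, Howard's PI takes $O(k^n/n)$ iterations (Mansour and Singh~\cite{MansourSingh}), and single-switch variants can take exponentially many even with two actions (Melekopoglou and Condon~\cite{MelekopoglouCondon}). On DMDPs, the bounds \eqref{eqn:old-all} and \eqref{eqn:old-max} are Corollaries 1 and 2 of Goenka \emph{et al.}~\cite{Goenka}. As far as we know, their bases have not been improved for any of our three classes of runs. Mukherjee and Kalyanakrishnan~\cite{Mukherjee} give a subexponential bound for Howard's PI when the rewards have small bit-size. Our upper bounds allow arbitrary real rewards.

As for lower bounds on DMDPs, Ashutosh \emph{et al.}~\cite{Ashutosh} construct runs with $\Omega(k^{n/2})$ policies. Quadratic lower bounds for Howard's PI (Hansen and Zwick~\cite{HansenZwick}, Asadi \emph{et al.}~\cite{Asadi}) were followed by the $\exp(\Omega(n))$ bound of Zhong and Ye~\cite{ZhongYe}. Their construction is the closest to ours in spirit. It takes $\gamma$ near $1$, and has two copies of a binary counter take turns at carrying the best cycle. It spends more than a hundred states on each bit, and so yields a base close to $1$. We have the freedom to choose the switches, but cannot afford even a second copy of the counter.

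\section{Subset sums and cycles in digraphs}
\label{sec:combinatorics}

This section contains two independent results. Lemma~\ref{lem:subset} supplies the rewards for our lower bounds, and Theorem~\ref{thm:cycles} leads to the upper bound in \eqref{eqn:new-max}.

\subsection{Subset sums at many scales.}

We need a short list of numbers whose subset sums take many values at each of $N$ widely separated scales. We represent the scales by powers of an indeterminate $X$. The use of M\"obius inversion below is borrowed from work on coin weighing (Lindstr\"om~\cite{Lindstrom}); related constructions are due to H{\aa}stad~\cite{Hastad} and to Alon and V\~u~\cite{AlonVu}.

\begin{lemma}
\label{lem:subset}
For every $N\ge1$, there is a list of fewer than $16N$ polynomials in $\mathbb Z[X]$ with the following property. For each $1\le j\le N$, there are at least $\sqrt N$ pairwise disjoint sublists, each of which sums to a monic polynomial of degree $j$.
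\end{lemma}

\begin{proof}
Let $d$ be the least positive odd integer with $2^{d-1}\ge N$, so that $2^{d+1}<16N$. The set $[d]=\{1,\dots,d\}$ has $2^{d-1}$ subsets of size less than $d/2$. Choose distinct such subsets $Y_1,\dots,Y_N$, in order of non-increasing size. For $I\subseteq[d]$, put
\[
f_I=\sum_{i:\,Y_i\subseteq I}X^i.
\]
Our list has the two entries $f_I$ and $-f_I$ for each $I$. For $1\le j\le N$ and $C\subseteq[d]\setminus Y_j$, inclusion--exclusion gives
\[
\sum_{I\subseteq Y_j}(-1)^{|Y_j\setminus I|}f_{C\cup I}=\sum_{i:\,Y_j\subseteq Y_i\subseteq Y_j\cup C}X^i.
\]
The right side is monic of degree $j$, because $Y_i\supsetneq Y_j$ implies $i<j$. The left side is the sum of a sublist, and for fixed $j$, different sets $C$ give disjoint sublists. There are $2^{d-|Y_j|}\ge2^{d/2}\ge\sqrt N$ choices of $C$.
\end{proof}

\subsection{Bounds on the number of cycles.}

Put $f(d)=(\log d!)/d$, which increases with $d$. Br\`egman's theorem~\cite{Bregman} states that a square $0$--$1$ matrix with positive row sums $d_1,\dots,d_n$ has permanent at most $\exp\sum_if(d_i)$. Following Dvo\v r\'ak \emph{et al.}~\cite{Dvorak}, Goenka \emph{et al.}~\cite{Goenka} bound the number of cycles by such a permanent. We show that strong connectivity forces a loss at every vertex. To do so, we stop the entropy proof of Br\`egman's theorem (Radhakrishnan~\cite{Radhakrishnan}) shortly before its end, and inspect what remains.

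\begin{theorem}
\label{thm:cycles}
Let $k\ge3$. Let $G$ be a strongly connected digraph on $n\ge k+2$ vertices, with outdegrees at most $k$ and no loops or parallel edges. Then $G$ has at most $\beta(k)^n$ cycles, where $\beta(k)$ is given by \eqref{eqn:beta}.
\end{theorem}

\begin{proof}
Let $\mathcal N(x)$ consist of $x$ and its out-neighbours. Let $\mathcal P$ be the set of permutations $\sigma$ of the vertices such that $\sigma(x)\in\mathcal N(x)$ for all $x$. Distinct cycles give distinct members of $\mathcal P$ by fixing the vertices off the cycle, so it suffices to bound $|\mathcal P|$.

For $\sigma\in\mathcal P$, let $\Gamma_\sigma$ be the digraph with an edge $x\to y$ whenever $\sigma(y)\in\mathcal N(x)$. Each vertex $x$ has a loop in $\Gamma_\sigma$, and has outdegree $d(x)=|\mathcal N(x)|\le k+1$. Moreover, $\Gamma_\sigma$ is strongly connected. Indeed, if no edge of $\Gamma_\sigma$ leaves a non-empty set $Y$, then $Y\subseteq\bigcup_{x\in Y}\mathcal N(x)\subseteq\sigma(Y)$. Both inclusions must be equalities, so no edge of $G$ leaves $Y$, and $Y$ contains every vertex.

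For a vertex set $U$, let $d_U(x)$ be the outdegree of $x$ in the induced subgraph $\Gamma_\sigma[U]$, and let $\per(U)$ be the permanent of the adjacency matrix of this subgraph. Then $\per(U)$ counts the members of $\mathcal P$ that agree with $\sigma$ outside $U$. It is the product of $\per(K)$ over the strong components $K$ of $\Gamma_\sigma[U]$.

Choose $\sigma$ uniformly from $\mathcal P$, and independently give each vertex $x$ a uniform time $\tau_x\in[0,1]$. Let $U=\{x:\tau_x>1-1/k\}$. Let $n_x$ count the edges $x\to y$ of $\Gamma_\sigma$ with $\tau_y\ge\tau_x$. Reveal $\sigma(x)$ for $x\notin U$ in order of time, and then reveal the rest of $\sigma$ at once. When $\sigma(x)$ is revealed, exactly $n_x$ members of $\mathcal N(x)$ are unused. The chain rule for entropy therefore gives
\[
\log|\mathcal P|\le\mathbb E\Bigl[\sum_{x\notin U}\log n_x+\log\per(U)\Bigr].
\]
Given $\sigma$, the variable $n_x$ is uniform on $\{1,\dots,d(x)\}$. Given $\sigma$ and $U$, with $x\in U$, it is uniform on $\{1,\dots,d_U(x)\}$. Adding and subtracting $\sum_{x\in U}\log n_x$, we obtain
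\begin{equation}
\label{eqn:loss}
\log|\mathcal P|\le nf(k+1)-\mathbb E\sum_K\Delta(K),\quad\text{where }\Delta(K)=\sum_{x\in K}f(d_U(x))-\log\per(K).
\end{equation}
By Br\`egman's theorem, $\Delta(K)\ge0$ for every strong component $K$.

Fix $\sigma$ and a vertex $x$. Since $d(x)<n$ and $\Gamma_\sigma$ is strongly connected, there are edges $x\to y\to z$ such that $x\to z$ is not an edge. The vertices $x,y,z$ are distinct, and they have at most $(k-1)+(k-1)+k$ other out-neighbours. Consider the event that $U$ contains $x,y,z$ and none of these others. Its probability is at least
\[
k^{-3}(1-1/k)^{3k-2}\ge\tfrac23e^{-3}k^{-3}\ge\frac1{31k^3}.
\]
On this event $d_U(x)=2$, and there are three possibilities for the strong component $K_x$ of $x$.

\noindent\textit{Case 1.} $K_x=\{x\}$. Then $\Delta(K_x)=f(2)>0.3$.

\noindent\textit{Case 2.} $K_x=\{x,y\}$. Then $d_U(y)=3$, and $\Delta(K_x)=f(2)+f(3)-\log2>0.2$.

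\noindent\textit{Case 3.} $K_x=\{x,y,z\}$. Up to order, the outdegrees are $(2,2,2)$, $(2,2,3)$, or $(2,3,3)$. The corresponding Br\`egman bounds are $2.82\dots$, $3.63\dots$, and $4.66\dots$. Being an integer, $\per(K_x)$ is at most $2$, $3$, or $4$, respectively. Hence $\Delta(K_x)\ge\log(4.66/4)>0.15$.

In each case $\Delta(K_x)/|K_x|\ge1/20$. Since $\sum_K\Delta(K)=\sum_{x\in U}\Delta(K_x)/|K_x|$, the expectation in \eqref{eqn:loss} is at least $n/(620k^3)$, as required.
\end{proof}

\begin{corollary}
\label{cor:path-cycles}
Let $k\ge3$. A digraph on $n$ vertices with outdegrees at most $k$ and no parallel edges has at most $2n^2k\beta(k)^n$ path-cycles.
\end{corollary}

\begin{proof}
Fix distinct vertices $s$ and $t$. Delete all loops, and replace the edges leaving $t$ by one edge to $s$. The paths from $s$ to $t$ extend to distinct cycles in the strong component of $s$. Suppose this component has $m$ vertices. If $m\ge k+2$, it has at most $\beta(k)^m$ cycles by Theorem~\ref{thm:cycles}. If $m\le k+1$, it has at most $m!\le(k+1)!^{m/(k+1)}\le2\beta(k)^m$ cycles. So there are at most $2\beta(k)^n$ paths from $s$ to $t$, which is also true when $s=t$. Each path extends to at most $k$ path-cycles.
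\end{proof}

\section{Lower bounds for policy iteration on deterministic MDPs}
\label{sec:lower}

Our proof of the lower bounds has three parts:
\begin{enumerate}
\item define ``modules'', which are digraphs that PI can rewrite at will while they are off the current cycle;
\item join modules in a ring, on which PI can follow a prescribed sequence of cycles of equal length and increasing weight (Proposition~\ref{prop:ring}); and
\item use Lemma~\ref{lem:subset} to choose weights that admit a very long such sequence (Theorem~\ref{thm:lower}).
\end{enumerate}

\subsection{Modules.}

\begin{definition}
A \textit{module} is a directed multigraph with outdegrees at most $k$, whose vertices are \textit{inner} vertices $x_1,\dots,x_L$, \textit{ports} $p_1,\dots,p_\kappa$ with $\kappa\le k$, and an \textit{exit}. One inner vertex is designated the \textit{entry}. The port $p_c$ has colour $c$, and each inner vertex has a colour in $\{1,\dots,\kappa\}$. We require the following.
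\begin{enumerate}
\item[(M1)] Every edge leaving $x_i$ leads to a port or to some $x_j$ with $j<i$.
\item[(M2)] Each $x_i$ has an edge to a vertex of its own colour, and an edge to a vertex of another colour.
\item[(M3)] Each port has exactly one outgoing edge, called its \textit{working} edge. The exit has none.
\end{enumerate}
The module is \textit{rainbow} if the edges leaving each inner vertex lead to pairwise different colours. Its \textit{size} is $L+\kappa$. A \textit{route} is a path from the entry to the exit, with parallel edges distinguished. We write $|b|$ for the number of edges in a route $b$.
\end{definition}

We use two families of modules. The first is obtained by cutting open the digraph $G_{n,k}$ of Goenka \emph{et al.}~\cite{Goenka}.

\noindent\textbf{Ladders.} The \textit{$k$-ladder} has ports $v_{-1},v_0$, inner vertices $v_1,\dots,v_L$, and entry $v_L$. For $i\ge1$, there are $k-1$ edges from $v_i$ to $v_{i-1}$, and one to $v_{i-2}$. Both working edges lead to the exit. Colouring by the parity of the index gives a module, and the $2$-ladder is rainbow. The number $r_i$ of paths from $v_i$ to the exit satisfies $r_{-1}=r_0=1$ and $r_i=(k-1)r_{i-1}+r_{i-2}$. Since $\alpha(k)^2=(k-1)\alpha(k)+1$, induction shows that there are at least $\alpha(k)^L$ routes.

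\noindent\textbf{Braids.} Let $L=k\ell$. Apart from the exit, the \textit{$k$-braid} has a vertex $(i,c)$ of colour $c$ for each $0\le i\le\ell$ and $1\le c\le k$. The vertices with $i=0$ are the ports, and the entry is $(\ell,1)$. For $i\ge1$, there is one edge from $(i,c)$ to each $(i-1,c')$. The working edge of $(0,c)$ leads to $(\ell,c+1)$ if $c<k$, and to the exit if $c=k$. This is a rainbow module. Choose perfect matchings between consecutive layers whose composition takes $(\ell,c)$ to $(0,c)$ for every $c$. With the working edges, they form a route through all the vertices. Hence there are at least $k!^{\ell-1}=(k!^{1/k})^{L-k}$ routes.

\subsection{A ring of modules.}

A \textit{weighting} of a module assigns an integer to each edge. The weight of a route is the sum of the weights of its edges.

\begin{proposition}
\label{prop:ring}
Let $N\ge4$ be even. Let $B$ be a module of size $\nu$ with weightings $\wt_1,\dots,\wt_N$, whose subscripts are read modulo $N$. Let $E$ be a module of size $\nu'$ with a weighting $\wt_E$. Suppose that $b_s$ ($2-N\le s\le T-1$) are routes of $B$ and $e_t$ ($1\le t\le T$) are routes of $E$ such that, for $1\le t\le T$,
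\begin{align}
&|e_t|+\sum_{s=t-N+1}^{t-1}|b_s|\ \text{ does not depend on $t$, and}\label{eqn:length}\\
&\Phi_t:=\wt_E(e_t)+\sum_{s=t-N+1}^{t-1}\wt_s(b_s)\ \text{ is strictly increasing in $t$.}\label{eqn:weight}
\end{align}
Then for every $n\ge N(\nu+9)+2\nu'+3k(\nu+\nu')$, some $n$-state, $k$-action DMDP has a run with at least $T$ policies that switches one state at a time. If $B$ and $E$ are rainbow, the run is max-gain.
\end{proposition}

We describe the DMDP, identify two kinds of improving switches, and then exhibit the run.

\noindent\textbf{DMDP.} Each action has two integer attributes, a \textit{weight} and a \textit{lift}, which are $0$ unless specified. Put $J=3(\nu+\nu')$ and $D=kJ+1$. The DMDP has the following parts.
\begin{itemize}
\item \textit{Blocks.} For $j$ modulo $N$, the block $B_j$ is a copy of $B$ with weights $\wt_j$, entry $u_j$, and exit $z_j$. Its edges are actions.
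\item \textit{Pointers.} There are four pointers $P_0,P_1,Z,Z'$. Each is a complete binary tree on $2^{\lceil\log_2N\rceil}-1<2N$ states. A non-leaf has an action to each of its children. A leaf has two actions, both to block entries, chosen so that every $u_j$ is the successor of some leaf of the pointer.
\item \textit{Stand-ins.} For $i$ modulo $2$, the stand-in $E_i$ is a copy of $E$ with weights $\wt_E$ and entry $y_i$. Its exit is identified with the root of $P_i$.
\item \textit{Hubs.} For $1\le c\le k$, hub $c$ has states $h_{c,1},\dots,h_{c,J}$, the last of which is its \textit{top}. The state $h_{c,r}$ has a \textit{pass} action to $h_{c,r-1}$, where $h_{c,0}$ denotes the root of $Z'$. It also has a \textit{raise} action to the root of $Z$, with lift $(r-1)k+c$. This lift lies between $1$ and $D-1$.
\item \textit{Connections.} In every block and stand-in, the port of colour $c$ has a second action, its \textit{hub} action, to the top of hub $c$. The state $z_j$ has a \textit{forward} action to $u_{j-1}$ with lift $D$, and a \textit{back} action to $y_{j-1}$ with lift $-(N-2)D$. The latter is well defined because $N$ is even.
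\end{itemize}
These parts have at most $N(\nu+1)+8N+2\nu'+kJ\le n$ states. Any remaining states are given a single action, to $u_0$. A state with fewer than $k$ actions receives copies of one of them, and we do not distinguish an action from its copies. Finally, for a large integer $H$, we set
\[
R(s,a)=H\lift(s,a)+\wt(s,a).
\]

\noindent\textbf{Improving switches.} Call a policy $\pi$ \textit{balanced} if it has exactly one cycle, and the lifts on this cycle sum to $0$. A balanced policy has an integer-valued \textit{height} function $\eta$, unique up to an additive constant, such that $\eta(s)=\lift(s,\pi(s))+\eta(\nxt(s,\pi(s)))$ for all $s$. The \textit{offer} of an action $a$ at $s$ is $\lift(s,a)+\eta(\nxt(s,a))$. In particular, the current action offers $\eta(s)$.

\begin{lemma}
\label{lem:switches}
We can choose $H$ and $\gamma$ so that the following hold for every balanced policy $\pi$ and state $s$.
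\begin{enumerate}[(1)]
\item If $a$ has a larger offer than $a'$ at $s$, then $\rho^\pi(s,a)>\rho^\pi(s,a')$. In particular, an action that offers more than $\eta(s)$ is improving.
\item If switching $s$ to $a$ yields a balanced policy whose cycle has the same length as that of $\pi$ and a larger weight, then $a$ is improving at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the largest absolute weight of an action, and take $H>(8n+4)\Omega$. Let $\lambda$ be the mean reward on the cycle of $\pi$. It equals the mean weight, so $|\lambda|\le\Omega$. Fix a state $o$ on the cycle, and set $\eta(o)=0$. Let $g(s)$ be the sum of $\wt-\lambda$ along the trajectory of $s$ up to its first visit to $o$, so that $|g(s)|\le2n\Omega$. If the rewards on this part of the trajectory are $r_0,\dots,r_{l-1}$, then
\[
V^\pi(s)-V^\pi(o)=\sum_{i<l}\gamma^ir_i-(1-\gamma^l)V^\pi(o).
\]
As $\gamma\to1$, we have $(1-\gamma)V^\pi\to\lambda$ at every state, and therefore $V^\pi(s)-V^\pi(o)\to H\eta(s)+g(s)$. With $s'=\nxt(s,a)$, it follows that $\rho^\pi(s,a)$ tends to
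\[
\bar\rho(s,a)=H\bigl(\lift(s,a)+\eta(s')-\eta(s)\bigr)+\bigl(\wt(s,a)-\lambda+g(s')-g(s)\bigr).
\]
The second bracket has absolute value at most $(4n+2)\Omega<H/2$. Hence $\bar\rho(s,a)>\bar\rho(s,a')$ in case (1).

In case (2), the new cycle consists of $(s,a)$ and actions of $\pi$, on which $\bar\rho$ vanishes. Summing $\bar\rho$ around the new cycle shows that $\bar\rho(s,a)$ equals its weight minus $\lambda$ times its length, which is positive.

There are finitely many of these strict inequalities, so all of them hold for $\rho^\pi$ once $\gamma$ is close enough to $1$.
\end{proof}

\noindent\textbf{Sequence of policies.} A pointer is \textit{aimed} at $u_j$ if the trajectory of its root leaves the tree by an action to $u_j$. Call a policy \textit{$t$-ready} if it has the following properties.
\begin{enumerate}
\item[(R1)] It contains the cycle
\[
y_t\xrightarrow{e_t}\text{root of }P_t\xrightarrow{P_t}u_{t-1}\xrightarrow{b_{t-1}}z_{t-1}\to u_{t-2}\xrightarrow{b_{t-2}}\cdots\to u_{t-N+1}\xrightarrow{b_{t-N+1}}z_{t-N+1}\to y_t.
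\]
\item[(R2)] The state $z_t$ takes its back action, and $P_{t+1},Z,Z'$ are aimed at $u_{t-2}$.
\item[(R3)] In every block and stand-in, the policy follows a route from the entry to the exit. All ports off that route take their hub actions.
\end{enumerate}
The cycle in (R1) passes through $E_t$ and every block other than $B_t$. It has $N-2$ forward actions and one back action, so its lifts sum to $0$. Its weight is $\Phi_t$. Its length does not depend on $t$, by \eqref{eqn:length} and because all paths through a pointer are equally long.

Every trajectory of a $t$-ready policy reaches this cycle. This is clear for the four roots, and hence for the hubs and the route in $E_{t+1}=E_{t-1}$. It follows for the route in $B_t$, and so for all block entries, pointer states, and padding states. By (M1), any other state leads to a route or to a hub. Thus a $t$-ready policy is balanced. A $1$-ready policy exists, since we may choose the routes in $B_1$ and $E_0$ arbitrarily.

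\begin{proof}[Proof of Proposition~\ref{prop:ring}]
For $1\le t<T$, we lead any $t$-ready policy to a $(t+1)$-ready policy by single improving switches. At a state with only two distinct actions, an improving switch is max-gain. The max-gain property therefore needs checking only at inner vertices, which are switched only in Step 3.

Each switch in Steps 1--5 is made at a state off the cycle, to a successor whose trajectory avoids that state. The policy thus remains balanced with the same cycle, and Lemma~\ref{lem:switches}(1) applies. Throughout, we normalise heights by $\eta(u_{t-1})=0$. Initially, the roots of $P_{t+1},Z,Z'$ and the route in $E_{t+1}$ have height $-D$. For $1\le i\le N$, the route in $B_{t-i}$ has height $-(i-1)D$. In particular, $u_{t-1}$ is strictly the highest block entry.

We use the following operation three times. Suppose that $u$ is strictly the highest block entry, and that no block entry's trajectory meets a given pointer. Then we can aim the pointer at $u$. To do so, choose a path through the tree from its root to $u$, and process its states from the leaf to the root. If the trajectory of a state already leaves the tree at $u$, do nothing. Otherwise its height is that of another block entry, and we switch it to the action along the path, which offers $\eta(u)$.

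\noindent\textit{Step 1: reset the hubs.} Aim $Z'$ at $u_{t-1}$. For each $c$, and for $r=1,\dots,J$ in order, switch $h_{c,r}$ to its pass action if it is taking its raise action. The pass action offers $0$, and the raise action offers at most $-D+(D-1)=-1$. Then aim $Z$ at $u_{t-1}$. Now every hub state has height $0$, and the raise action of $h_{c,r}$ offers $(r-1)k+c$.

\noindent\textit{Step 2: attach $B_t$ and $E_{t+1}$ to the hubs.} Switch the ports on the current route of $B_t$ to their hub actions, in the order in which the route visits them. Then do the same in $E_{t+1}$. Each of these ports still has its initial, negative height when it is switched, and its hub action offers $0$. All ports of the two modules now take their hub actions.

\noindent\textit{Step 3: rewrite $B_t$ and $E_{t+1}$.} We perform \textit{sweeps} $r=1,2,\dots$. Sweep $r$ switches $h_{1,r},\dots,h_{k,r}$, in this order, to their raise actions. Each offer exceeds all the earlier ones, so these switches are improving. The states above $h_{c,r}$ in its hub still pass. Hence, from the switch of $h_{c,r}$ until the next switch in a hub, the top of hub $c$ is strictly higher than the other tops. We say that colour $c$ \textit{leads} during this period. Every colour leads once in each sweep.

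Consider one of the two modules, with inner vertices $x_1,\dots,x_L$. The \textit{destination} of an inner vertex or port is the colour of the first port on its trajectory. Its height is that of the top of the corresponding hub. So while $c$ leads, an inner vertex with destination other than $c$ can switch to any action whose successor has destination $c$. We claim that such switches produce any prescribed actions at the inner vertices within $3L$ sweeps.

First process $x_1,\dots,x_L$ in this order, using one sweep for each, so as to make every destination equal to the colour of its vertex. When we reach $x_i$, this already holds for all its out-neighbours, by (M1). If it fails for $x_i$, wait until the colour of $x_i$ leads, and switch to a successor of that colour. There is one by (M2).

Next process $x_L,\dots,x_1$ in this order, using two sweeps for each. When we reach $x_i$, the destinations of its out-neighbours still equal their colours. Suppose its prescribed action has a successor of colour $c$. By (M2), it also has an action with a successor of some colour $c'\ne c$. If $x_i$ has destination $c$, switch it to the latter action while $c'$ leads in the first sweep. In the second sweep, switch it to the prescribed action while $c$ leads. This proves the claim.

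At each of these switches, the destinations of the out-neighbours equal their colours. In a rainbow module, the chosen action is therefore the only one with the largest offer, and it is max-gain by Lemma~\ref{lem:switches}(1).

Apply the claim to make the inner vertices of $B_t$ agree with $b_t$, and then to make those of $E_{t+1}$ agree with $e_{t+1}$. This takes at most $J$ sweeps. The inner vertices and ports of both modules now have heights less than $D$.

\noindent\textit{Step 4: reconnect $B_t$.} The state $z_t$ has height $\eta(y_{t+1})-(N-2)D<D$. Switch it to its forward action, which offers $D$. Then switch the ports on $b_t$ to their working actions, from the last on the route to the first. Each working action offers $D$ when its turn comes, since the trajectory of its successor follows the rest of $b_t$ to $z_t$. Now $u_t$ has height $D$, and is strictly the highest block entry.

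\noindent\textit{Step 5: reconnect $E_{t+1}$.} No block entry's trajectory meets $P_{t+1}$ any longer, so we can aim $P_{t+1}$ at $u_t$. Its root then has height $D$. As in Step 4, switch the ports on $e_{t+1}$ to their working actions, from last to first.

\noindent\textit{Step 6: close the new cycle.} Switch $z_{t-N+2}$ to its back action, which leads to $y_{t-N+1}=y_{t+1}$. This creates the cycle in (R1) for $t+1$. The state $z_{t+1}=z_{t-N+1}$ still takes its back action, and $P_{t+2}=P_t$, $Z$, and $Z'$ are aimed at $u_{t-1}$. Steps 4 and 5 have restored (R3). The new policy is thus $(t+1)$-ready, and hence balanced. Since $\Phi_{t+1}>\Phi_t$, the switch is improving by Lemma~\ref{lem:switches}(2).

Starting from a $1$-ready policy and performing these steps for $t=1,\dots,T-1$ gives the required run.
\end{proof}

\subsection{Counting on the ring.}

We now show that the growth rate of the number of routes in a family of modules is attained by PI.

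\begin{theorem}
\label{thm:lower}
Fix $k\ge2$ and $\theta>1$. Suppose that for every positive multiple $L$ of $k$, there is a module with $L$ inner vertices and at least $\theta^{L-k}$ routes. Then for all large $n$, some $n$-state, $k$-action DMDP has a run with at least $\theta^{\,n-O(n/\log n)}$ policies that switches one state at a time. If the modules are rainbow, the run is max-gain.
\end{theorem}

\begin{proof}
Let $L$ be the largest multiple of $k$ with $k^{L+1}\le n^{1/4}$. Let $N$ be the largest even integer with $N(L+300k)\le n$. Then
\begin{equation}
\label{eqn:parameters}
L=\Theta(\log n),\qquad N=\Theta(n/\log n),\qquad NL\ge n-O(n/\log n).
\end{equation}
Let $B$ be the given module with $L$ inner vertices, and let $\nu\le L+k$ be its size. For large $n$, we have $N\ge\max\{4,\nu\}$ and $k^{L+1}\le\sqrt N$. We construct the remaining data for Proposition~\ref{prop:ring}. For now, weights are polynomials in $\mathbb Z[X]$, ordered by their values at large $X$.

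\noindent\textit{Weights in the blocks.} Number the edges leaving each inner vertex $0,1,\dots$. Give edge $a$ of $x_i$ the \textit{label} $2ak^{i-1}$, and give the working edges label $0$. The label of a route is the sum of the labels of its edges. Half of this sum, written in base $k$, shows which edge the route takes at each inner vertex that it visits. Distinct routes therefore have distinct even labels. The labels of all the edges of $B$ sum to at most $k(k^L-1)\le\sqrt N-1$.

Take the list of Lemma~\ref{lem:subset}. For each $1\le j\le N$, distribute the disjoint sublists for degree $j$ among the edges of $B$, giving each edge as many sublists as its label. At least one sublist is left over; let $\xi_j$ be the sum of one such. Define $\wt_j$ of an edge to be the sum of all the entries that it receives. For a route $b$, the polynomial $\wt_j(b)$ then has degree at most $j$, and its coefficient of $X^j$ is the label of $b$. The polynomial $\xi_j$ is monic of degree $j$.

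Append $N$ copies of the constant $1$ to the list, and let $m<17N$ be its new length. By disjointness, for every route $b$ and every $1\le j\le N$,
\begin{equation}
\label{eqn:representable}
\wt_j(b)+j\quad\text{and}\quad\wt_j(b)+j+\xi_j\quad\text{are sums of sublists.}
\end{equation}

\noindent\textit{The stand-in.} Let $E$ be the $2$-ladder with $3m+12\nu$ inner vertices. For $1\le i\le m$ and $p=12\nu+3i$, let the edge from $v_p$ to $v_{p-2}$ have the $i$-th entry of the list as its weight. All other edges have weight $0$. A route can go from $v_p$ to $v_{p-3}$ in two edges, either through $v_{p-2}$, collecting this entry, or through $v_{p-1}$, collecting nothing. It can go from $v_{12\nu}$ to $v_0$ in any number of edges between $6\nu$ and $12\nu$. Consequently, for every sublist and every integer $\delta$ with $|\delta|\le3\nu$, some route of $E$ has the sum of that sublist as its weight, and has length $2m+9\nu+1+\delta$.

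The size of $E$ is $\nu'=3m+12\nu+2\le64N$. We have enough states for Proposition~\ref{prop:ring}, since
\[
N(\nu+9)+2\nu'+3k(\nu+\nu')\le N(L+196k+137)\le N(L+300k)\le n.
\]

\noindent\textit{Settings of the counter.} The lengths of the routes of $B$ lie in $\{1,\dots,\nu\}$. Choose $\mu$ in this set so that at least half of the routes have length at most $\mu$, and at least half have length at least $\mu$. Call a word $w=(w_1,\dots,w_N)$ of routes \textit{steady} if
\[
\Bigl|\sum_{l\le j}(|w_l|-\mu)\Bigr|\le\nu\quad\text{for all }1\le j\le N.
\]
We obtain a steady word by choosing each route to have length at most $\mu$ if the sum so far is non-negative, and length at least $\mu$ otherwise. By \eqref{eqn:parameters}, the number $K$ of steady words satisfies
\[
K\ge\bigl(\theta^{L-k}/2\bigr)^N\ge\theta^{\,n-O(n/\log n)}.
\]
List the steady words as $w^0,\dots,w^{K-1}$ in increasing lexicographic order of their labels, with position $N$ the most significant. Write $W(w)=\sum_l\wt_l(w_l)$.

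\noindent\textit{The routes $b_s$ and $e_t$.} Put $T=N(K-1)$, and put $b_{(q-1)N+l}=w^q_l$ for $0\le q\le K-1$ and $1\le l\le N$. Consider $t=qN+j$, where $0\le q\le K-2$ and $1\le j\le N$. Let $w=w^q$ and $w'=w^{q+1}$, and let $i$ be the largest position at which these words differ. The routes $b_{t-N+1},\dots,b_{t-1}$ are
\[
w_{j+1},\dots,w_N,\ w'_1,\dots,w'_{j-1}.
\]
By steadiness, their total length is $(N-1)\mu-\delta$ for some $|\delta|\le3\nu$. Using \eqref{eqn:representable}, choose a route $e_t$ of $E$ with length $2m+9\nu+1+\delta$ and with
\[
\wt_E(e_t)=\begin{cases}\wt_j(w_j)+j+\xi_j,&\text{if }j\le i,\\ \wt_j(w_j)+j,&\text{if }j>i.\end{cases}
\]
Then \eqref{eqn:length} holds. To verify \eqref{eqn:weight}, observe that
\[
\Phi_{qN+j}=\begin{cases}W(w)+\xi_j+j+\sum_{l<j}\bigl(\wt_l(w'_l)-\wt_l(w_l)\bigr),&\text{if }j\le i,\\ W(w')+j,&\text{if }j>i.\end{cases}
\]
For $j\le i$, the polynomial $\Phi_{qN+j}-W(w)$ is thus monic of degree $j$. On the other hand, $W(w')-W(w)$ has degree $i$ and leading coefficient at least $2$, because labels are even. In particular, $\Phi_{qN+i}<W(w')$. It follows that
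\[
W(w^q)+N<\Phi_{qN+1}<\Phi_{qN+2}<\dots<\Phi_{qN+N}\le W(w^{q+1})+N.
\]
These chains join to give $\Phi_1<\dots<\Phi_T$. Substituting a large enough integer for $X$ gives integer weights for which all these inequalities hold. Since $T\ge K$ and $E$ is rainbow, Proposition~\ref{prop:ring} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:all}
For every fixed $k\ge2$, we have $\PIall(n,k)\ge\alpha(k)^{\,n-O(n/\log n)}$ and $\lim_{n\to\infty}\PIall(n,k)^{1/n}=\alpha(k)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} to the $k$-ladders, with $\theta=\alpha(k)$. The limit then follows from the upper bound \eqref{eqn:old-all} of Goenka \emph{et al.}~\cite[Corollary 1]{Goenka}.
\end{proof}

\begin{corollary}
\label{cor:max}
For every fixed $k\ge2$, we have $\PImax(n,k)\ge(k!^{1/k})^{\,n-O(n/\log n)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} to the $k$-braids, which are rainbow, with $\theta=k!^{1/k}$.
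\end{proof}

\section{Tighter upper bounds for max-gain variants}
\label{sec:upper}

\subsection{Policy iteration with max-gain action selection.}

The reduction from max-gain runs to path-cycles is due to Goenka \emph{et al.}~\cite{Goenka}. We give a short proof of it, and combine it with Corollary~\ref{cor:path-cycles}.

\begin{theorem}
\label{thm:max-ub}
For $n\ge2$ and $k\ge3$, we have $\PImax(n,k)\le2(n+1)n^2k\,\beta(k)^n$.
\end{theorem}

\begin{proof}
Let $G$ be the digraph of the DMDP with parallel edges merged. Cut a max-gain run at every step in which some state is switched for the first time. This leaves at most $n+1$ pieces. Within a piece, a state that has never been switched keeps the same action. Any other state takes only actions whose reward is largest among its actions with the same successor. So within a piece, the reward collected at a state is determined by its successor, and its value is determined by the path-cycle that it traces in $G$.

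By Theorem~\ref{thm:improvement}, each policy after the first in a piece gives some state a larger value than all earlier policies did. The path-cycle traced by this state is then new to the piece. Hence a piece has at most as many policies as $G$ has path-cycles, and Corollary~\ref{cor:path-cycles} applies.
\end{proof}

Since $k!\ge((k+1)/e)^k$, the bases in Theorem~\ref{thm:max-ub} and Corollary~\ref{cor:max} have ratio
\[
\frac{\beta(k)}{k!^{1/k}}<\left(\frac{k+1}{k!^{1/k}}\right)^{1/(k+1)}\le e^{1/(k+1)}.
\]

\subsection{Howard's policy iteration.}

Let $\pi_0,\dots,\pi_\ell$ be a run of Howard's PI, and write $V_t=V^{\pi_t}$ and $Q_t=Q^{\pi_t}$. For a set $Y$ of states, put $V_t(Y)=\sum_{s\in Y}V_t(s)$. A state that is not switched has no improving action. So for all $1\le t\le\ell$ and $s\in S$,
\begin{equation}
\label{eqn:greedy}
V_t(s)\ge Q_{t-1}(s,\pi_t(s))=\max_{a\in A}Q_{t-1}(s,a),
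\end{equation}
where the inequality follows from $V_t\ge V_{t-1}$.

Our saving comes from counting the vertex sets of cycles, rather than the cycles themselves. The next lemma permits this. Its proof is the usual duality argument for the assignment problem.

\begin{lemma}
\label{lem:same-set}
Let $1\le t,t'\le\ell$. If $Y$ is the vertex set of a cycle of $\pi_t$, and also of a cycle of $\pi_{t'}$, then $V_t(Y)=V_{t'}(Y)$.
\end{lemma}

\begin{proof}
Let $r$ and $r'$ be the total rewards of the two cycles. Both policies permute $Y$. By \eqref{eqn:greedy},
\[
r+\gamma V_{t-1}(Y)=\sum_{s\in Y}Q_{t-1}(s,\pi_t(s))\ge\sum_{s\in Y}Q_{t-1}(s,\pi_{t'}(s))=r'+\gamma V_{t-1}(Y).
\]
Thus $r\ge r'$, and by symmetry $r=r'$. Summing the equations that define the values over $Y$ gives $(1-\gamma)V_t(Y)=r$ and $(1-\gamma)V_{t'}(Y)=r'$.
\end{proof}

Building on Post and Ye~\cite{PostYe}, Goenka \emph{et al.}~\cite{Goenka} remark that Howard's PI creates a new cycle within polynomially many steps. We need the following form of this fact, which comes from the standard comparison of PI with value iteration.

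\begin{lemma}
\label{lem:progress}
For $n\le t\le\ell$, the policy $\pi_t$ has a cycle whose vertex set $Y_t$ satisfies $V_t(Y_t)>V_{t-n}(Y_t)$.
\end{lemma}

\begin{proof}
Suppose not. Since $V_t\ge V_{t-n}$, these functions then agree on all the cycles of $\pi_t$. We claim that for $0\le j\le n-1$, we have $V_{t-n+j}(s)\ge V_t(s)$ whenever $s$ reaches a cycle within $j$ moves under $\pi_t$. We have just seen this for $j=0$. If it holds for $j<n-1$ and $s$ reaches a cycle within $j+1$ moves, then it applies to $s'=\nxt(s,\pi_t(s))$. By \eqref{eqn:greedy},
\[
V_{t-n+j+1}(s)\ge R(s,\pi_t(s))+\gamma V_{t-n+j}(s')\ge R(s,\pi_t(s))+\gamma V_t(s')=V_t(s).
\]
This proves the claim. Every state reaches a cycle within $n-1$ moves, so $V_{t-1}\ge V_t$, contradicting Theorem~\ref{thm:improvement}.
\end{proof}

\begin{theorem}
\label{thm:howard}
For all $n,k\ge2$, we have $\PIhow(n,k)\le n2^n$.
\end{theorem}

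\begin{proof}
Consider the sets $Y_n,Y_{2n},\dots$ given by Lemma~\ref{lem:progress}. Suppose that two of them coincide, say $Y_{t'}=Y_t=Y$ with $n\le t'\le t-n$. Then $V_{t'}(Y)\le V_{t-n}(Y)<V_t(Y)$, contradicting Lemma~\ref{lem:same-set}. They are therefore distinct non-empty subsets of $S$. Hence $\lfloor\ell/n\rfloor\le2^n-1$, which gives $\ell+1\le n2^n$.
\end{proof}

For $k\ge4$, we have $k!^{1/k}>2$. Corollary~\ref{cor:max} and Theorem~\ref{thm:howard} then show that in the worst case, Howard's PI is exponentially faster than the slowest max-gain variant.

\section{Summary and outlook}

We have shown that the longest PI run on a DMDP grows at the same exponential rate, $\alpha(k)$, as the count of cycles that was used to bound it. For max-gain action selection with $k\ge3$, we have placed the rate between $k!^{1/k}$ and $\beta(k)$. For Howard's PI, it is at most $2$. Several questions remain.

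\begin{itemize}
\item The bounds \eqref{eqn:old-all} and \eqref{eqn:new-all} differ by a factor of $\exp(O(n/\log n))$. We do not know whether $\PIall(n,k)$ is within a polynomial factor of $\alpha(k)^n$. Our lower bounds also do not address the regime in which $k$ grows polynomially with $n$.

\item The exact max-gain rate is open for $k\ge3$. By Theorem~\ref{thm:lower}, any family of rainbow modules whose routes grow at a faster rate than those of the braids would raise the lower bound.

\item By Theorem~\ref{thm:howard} and the result of Zhong and Ye~\cite{ZhongYe}, the worst case of Howard's PI on DMDPs is $2^{\Theta(n)}$, uniformly in $k$. Its base is unknown. For $k=2$, Corollary~\ref{cor:all} shows that a base below the golden ratio can only come from an argument that uses the particular switching rule.
\end{itemize}

\end{document}
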